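\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Int}{\mathbb{Z}}
\newcommand*{\Rat}{\mathbb{Q}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\sheaf}[1]{\mathcal{#1}}
\newcommand*{\cF}{\mathcal{F}^{\bullet}}
\newcommand*{\algc}[1]{\overline{#1}}
\newcommand*{\RGc}{\mathrm{R}\Gamma_{c}}
\newcommand*{\Frob}{\mathfrak{F}}
\DeclareMathOperator{\HF}{H}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\KTh}{K}
\DeclareMathOperator{\SKTh}{SK}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The trace formula for noncommutative $L$-functions]{A short proof of the trace formula for noncommutative $L$-functions}
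\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Witte's trace formula for $L$-functions of sheaves over noncommutative adic rings from the ordinary Lefschetz formula for Frobenius, by means of an elementary congruence for logarithmic derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\FF$ of characteristic $p$ with $q$ elements and a separated $\FF$-scheme $X$ of finite type. Write $\algc{X}$ for its base change to an algebraic closure $\algc{\FF}$, and $\Frob\in\Gal(\algc{\FF}/\FF)$ for the geometric Frobenius. If $\sheaf{F}$ is a $\Rat_\ell$-sheaf on $X$ with $\ell\neq p$, then Grothendieck's formula for its $L$-function reads
$$
L(\sheaf{F},T)=\prod_{i}\det\bigl(1-\Frob T\mid \HF^i_c(\algc{X},\sheaf{F})\bigr)^{(-1)^{i+1}}.
$$
One proves it by taking logarithmic derivatives, which turns it into the Lefschetz formula for the traces of the powers of $\Frob$ \cite[Rapport, \S3]{SGA4h}.

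Witte extended the formula to coefficients in an arbitrary adic ring $\Lambda$, such as a finite ring or a noncommutative Iwasawa algebra. Determinants are then replaced by classes in $\KTh_1(\Lambda[[T]])$. The purpose of this article is to give a short proof of his result \cite[Theorems~1.1 and~7.2]{Wit09}.

\begin{thm}[Witte]\label{thm:intro}
Suppose that $p$ is a unit in the adic ring $\Lambda$. Every perfect complex $\cF$ of adic sheaves of $\Lambda$-modules on $X$ satisfies
$$
L(\cF,T)=\bigl[\,1-\Frob T\mid \Lambda[[T]]\otimes_\Lambda\RGc(\algc{X},\cF)\,\bigr]^{-1}
$$
in $\KTh_1(\Lambda[[T]])$.
\end{thm}

The proof in \cite{Wit09} reduces to curves and to group rings $\Int_\ell[G]$, where the commutative formula confines the error to $\SKTh_1(\Int_\ell[G][[T]])$. Oliver's homological description of $\SKTh_1$ \cite[Theorem~12.5]{Oli88} identifies this group with $\SKTh_1(\Int_\ell[G])$. An argument in Galois cohomology, adapted from \cite{FK06}, then kills the error in the limit over all coverings. The last step and the reduction to curves can be avoided by setting $T=0$, as in \cite[Lemma~2.1]{Wit16}. This gives the shortest proof that we can extract from the literature, but it still rests on Oliver's theorem.

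We return instead to logarithmic derivatives. The obstacle is that they lose information over a finite ring: over $\Int/\ell\Int$ they do not distinguish $1+T^\ell$ from $1$. Over a group ring, however, the loss is bounded. To know a class with constant term $1$ modulo $(m,T^{n+1})$, it is enough to know its logarithmic derivative modulo $(n!\,m,T^{n+1})$. A locally constant sheaf killed by $m$ comes from a sheaf over a group ring, and the latter lifts to any higher modulus. So the Lefschetz formula for the lift gives the theorem. The argument needs no $\SKTh_1$, maximal orders or Galois cohomology, and no fibration by curves. It also does not assume the determinant formula for commutative coefficients.

Two ideas are borrowed. The passage from a locally constant sheaf to a group ring is the one used in \cite[Lemma~4.12]{Wit09}. The bound just described, Proposition~\ref{prop:congruence}, is a version with congruences of the injectivity of the ghost map for the noncommutative Witt vectors of Hesselholt \cite{Hes97} and of Dotto, Krause, Nikolaus and Patchkoria. We prove it directly, by an induction like the one in \cite[\S1.2]{DKNP22}.

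\emph{Outline.} Sections~\ref{sec:K} and~\ref{sec:sheaves} collect the standard facts on $\KTh_1$ and on \'etale cohomology that we use. The congruence is proved in Section~\ref{sec:congruence}. Section~\ref{sec:L} defines the two sides of the formula, and Section~\ref{sec:proof} shows that they agree.

\section{The $\KTh$-Theory of Perfect Complexes}\label{sec:K}

Rings are associative and unital, modules are left modules unless stated otherwise, and matrices act on row vectors. A complex of modules is \emph{strictly perfect} if it is bounded with finitely generated projective terms, and \emph{perfect} if it is quasi-isomorphic to such a complex.

The Waldhausen category of perfect complexes over a ring $R$ computes the $\KTh$-theory of $R$ \cite[Theorems~1.9.8 and~1.11.7]{TT90}. Thus an automorphism $u$ of a perfect complex $P$ has a class $[u]\in\KTh_1(R)$. These classes are compatible with exact functors and obey the usual rules \cite{MT07}:
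\begin{enumerate}
\item[(K1)] $[u]=\prod_i[u^i]^{(-1)^i}$ if $P$ is strictly perfect;
\item[(K2)] $[u]=[u'][u'']$ if $(u',u,u'')$ is an automorphism of a short exact sequence $0\to P'\to P\to P''\to0$ of perfect complexes;
\item[(K3)] $[u]=1$ if $P$ is acyclic.
\end{enumerate}

\begin{defn}
For $n\geq1$ put $R_n=R[T]/(T^{n+1})$, with $T$ central. If $f$ is an endomorphism of a perfect complex $P$ over $R$, put
$$
\chi_n(P,f)=[\,1-fT\mid R_n\otimes_RP\,]\in\KTh_1(R_n).
$$
\end{defn}

Choose a quasi-isomorphism $a\colon Q\to P$ with $Q$ strictly perfect. Since $Q$ is a bounded complex of projectives, there are an endomorphism $g$ of $Q$ and a homotopy $h$ with $fa-ag=dh+hd$. We call $(Q,g)$ a \emph{model} of $(P,f)$.

\begin{lem}\label{lem:model}
For every model, $\chi_n(P,f)=\prod_i\chi_n(Q^i,g^i)^{(-1)^i}$.
\end{lem}
\begin{proof}
The cone $P\oplus Q[1]$ of $a$ is acyclic. Its endomorphism $(y,z)\mapsto(fy+hz,gz)$ induces $f$ on the subcomplex $P$ and $g$ on the quotient $Q[1]$. Hence $\chi_n(P,f)\chi_n(Q[1],g)=1$ by (K2) and (K3). Now use (K1).
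\end{proof}

In particular, $\chi_n(P,f)$ depends only on the isomorphism class of $(P,f)$ in the derived category, and a shift by one inverts it.

Let $A$ be another ring and $M$ an $R$-$A$-bimodule that is finitely generated and projective over $R$. Tensoring over $A_n$ with $M[T]/(T^{n+1})$ gives a homomorphism $M_*\colon\KTh_1(A_n)\to\KTh_1(R_n)$. For a pair $(P,f)$ over $A$, computing with a model shows that
\begin{equation}\label{eq:change}
\chi_n(M\otimes^{\mathbf{L}}_AP,1\otimes f)=M_*\chi_n(P,f).
\end{equation}

A ring $\Lambda$ is \emph{adic} if all the rings $\Lambda/\Jac(\Lambda)^k$ are finite and $\Lambda$ is their inverse limit. In that case $\KTh_1(\Lambda)=\varprojlim_I\KTh_1(\Lambda/I)$, where $I$ runs through the open two-sided ideals \cite[Proposition~1.5.1]{FK06}. Applied to the adic ring $\Lambda[[T]]$, this gives
\begin{equation}\label{eq:limit}
\KTh_1(\Lambda[[T]])=\varprojlim_{I,n}\KTh_1\bigl((\Lambda/I)_n\bigr).
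\end{equation}
Infinite products are taken in the resulting profinite topology.

\section{Perfect Complexes of \'Etale Sheaves}\label{sec:sheaves}

Let $R$ be a finite ring. A complex $\cF$ of \'etale sheaves of $R$-modules on $X$ is \emph{perfect} if it is quasi-isomorphic to a bounded complex of flat constructible sheaves. We attach to it two kinds of complexes of $R$-modules with an action of $\Frob$. The first is $\RGc(\algc{X},\cF)$, computed by the Godement resolution on a fixed compactification of $X$. The second is
$$
\cF_x=\bigoplus_{\xi\mapsto x}\cF_\xi,
$$
where $x$ belongs to the set $X_0$ of closed points and $\xi$ runs through the $\deg(x)$ points of $X(\algc{\FF})$ above $x$. Both constructions are exact functors, and both preserve quasi-isomorphisms and perfectness; for $\RGc$ see \cite[Rapport, Th\'eor\`eme~4.9]{SGA4h}.

We use the projection formula \cite[Expos\'e~XVII, 5.2.9]{SGA4} in the following form. If $\sheaf{U}$ is a flat constructible sheaf over a finite ring $A$ and $M$ is an $R$-$A$-bimodule, then the canonical morphism
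\begin{equation}\label{eq:projection}
M\otimes_A^{\mathbf{L}}\RGc(\algc{X},\sheaf{U})\longrightarrow\RGc(\algc{X},M\otimes_A\sheaf{U})
\end{equation}
is an isomorphism in the derived category. It is induced by the sheaf maps $s\mapsto\mu\otimes s$ for $\mu\in M$, so it is $R$-linear and commutes with $\Frob$.

For any ring $A$, let $A^\natural$ be the quotient of the additive group of $A$ by the subgroup generated by the commutators $xy-yx$. The trace of a square matrix is the sum of its diagonal entries, taken in $A^\natural$. It satisfies $\Tr(UV)=\Tr(VU)$. For an endomorphism of a finitely generated projective module, one takes the trace after extending by zero to a free module. For a perfect complex, one takes the alternating sum of the traces on a model. The classical Lefschetz formula is the following statement.

\begin{thm}[Grothendieck; {\cite[Rapport, Th\'eor\`eme~4.10]{SGA4h}}]\label{thm:Lefschetz}
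Let $A$ be a finite ring of order prime to $p$ and $\sheaf{U}$ a flat constructible sheaf of $A$-modules on $X$. For all $k\geq1$,
$$
\Tr\bigl(\Frob^k\mid\RGc(\algc{X},\sheaf{U})\bigr)=\sum_{\xi\in X(\FF_{q^k})}\Tr(\Frob^k\mid\sheaf{U}_\xi)\qquad\text{in }A^\natural.
$$
\end{thm}

The case of commutative $A$ would in fact be enough for us; see Remark~\ref{rem:commutative}.

\section{On $\KTh_1(R[T]/(T^{n+1}))$}\label{sec:congruence}

Let $R$ be any ring. We write $W_n(R)\subset\KTh_1(R_n)$ for the subgroup of classes of matrices congruent to $1$ modulo $T$. The diagonal entries of such a matrix are units, so Gaussian elimination makes it diagonal. Hence every element of $W_n(R)$ is the class of a unit in $1+TR_n$.

For $x\in R_n$ and $y\in TR_n$, the equation
$$
\begin{pmatrix}1-xy&x\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\y&1\end{pmatrix}
=
\begin{pmatrix}1&0\\y&1\end{pmatrix}
\begin{pmatrix}1&x\\0&1-yx\end{pmatrix}
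$$
gives Vaserstein's well-known relation
\begin{equation}\label{eq:swap}
[1-xy]=[1-yx]\qquad\text{in }\KTh_1(R_n).
\end{equation}

The derivation $D=T\frac{d}{dT}$ acts on $R_n$. For an invertible matrix $U$ over $R_n$ put
$$
\lambda(U)=-\Tr(U^{-1}DU)\in\bigoplus_{k=1}^nR^\natural\,T^k.
$$
Since $(UV)^{-1}D(UV)=V^{-1}(U^{-1}DU)V+V^{-1}DV$, we have $\lambda(UV)=\lambda(U)+\lambda(V)$. Adding an identity block to $U$ does not change $\lambda(U)$. So $\lambda$ is a homomorphism on $\KTh_1(R_n)$, natural in $R$. We call it the \emph{logarithmic derivative}.

\begin{lem}\label{lem:traces}
For every endomorphism $f$ of a perfect complex $P$ over $R$, the class $\chi_n(P,f)$ lies in $W_n(R)$, and
$$
\lambda\bigl(\chi_n(P,f)\bigr)=\sum_{k=1}^n\Tr(f^k\mid P)\,T^k.
$$
\end{lem}
\begin{proof}
By Lemma~\ref{lem:model} we may take $P$ to be a finitely generated projective module. After adding a complement on which $f$ acts as zero, we may take it to be free. Then $U=1-fT$ is a matrix congruent to $1$ modulo $T$, and $-U^{-1}DU=\sum_{k=1}^nf^kT^k$.
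\end{proof}

\begin{prop}\label{prop:congruence}
Let $\Omega$ be a ring such that $\Omega^\natural$ is torsion-free, and let $m,n\geq1$. If $c\in W_n(\Omega/n!\,m\Omega)$ satisfies $\lambda(c)=0$, then the image of $c$ in $W_n(\Omega/m\Omega)$ is $1$.
\end{prop}
\begin{proof}
For $1\leq k\leq n+1$ put $N_k=m\cdot n!/(k-1)!$. Thus $N_1=n!\,m$, $N_{n+1}=m$, and $N_k=kN_{k+1}$ for $k\leq n$. We show by induction on $k$ that the reduction of $c$ modulo $N_k$ is the class of a unit $u\equiv1\pmod{T^k}$. The case $k=1$ was noted above, and the case $k=n+1$ is the assertion.

Suppose that $k\leq n$ and that $u=1+aT^k+\dotsb$ represents $c$ modulo $N_k$, where we lift the coefficient $a$ to $\Omega$. The coefficient of $T^k$ in $\lambda(u)=0$ is $-ka$. So the class of $ka$ vanishes in
$$
(\Omega/N_k\Omega)^\natural=\Omega^\natural/kN_{k+1}\Omega^\natural.
$$
As $\Omega^\natural$ is torsion-free, the class of $a$ lies in $N_{k+1}\Omega^\natural$. In other words, there are finitely many $x_i,y_i\in\Omega$ with
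$$
a\equiv\sum_i(x_iy_i-y_ix_i)\pmod{N_{k+1}\Omega}.
$$
After reduction modulo $N_{k+1}$, the unit
$$
u\prod_i(1-x_iy_iT^k)(1-y_ix_iT^k)^{-1}
$$
is therefore congruent to $1$ modulo $T^{k+1}$. By \eqref{eq:swap} it has the same class as $u$.
\end{proof}

\section{$L$-Functions}\label{sec:L}

We recall the definitions of \cite{Wit09}. Let $\Lambda$ be an adic ring. A \emph{perfect complex of adic sheaves} $\cF$ is an inverse system $(\cF_I)$, indexed by the open two-sided ideals of $\Lambda$, of perfect complexes of sheaves of $\Lambda/I$-modules on $X$. Their stalks are required to be $DG$-flat, and the transition maps must induce isomorphisms $\Lambda/J\otimes_{\Lambda/I}\cF_I\cong\cF_J$ for $I\subset J$.

The functors of Section~\ref{sec:sheaves} turn $\cF$ into systems $\RGc(\algc{X},\cF)$ and $\cF_x$ of perfect complexes of modules. Let $P=(P_I)$ be one of these. The class
$$
[\,1-\Frob T\mid\Lambda[[T]]\otimes_\Lambda P\,]\in\KTh_1(\Lambda[[T]])
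$$
is the element whose components in \eqref{eq:limit} are the classes $\chi_n(P_I,\Frob)$. In \cite{Wit09} it is introduced as a class in a Waldhausen category of inverse systems. The two descriptions agree, because evaluation at the open ideal $(I,T^{n+1})$ is an exact functor that sends $\Lambda[[T]]\otimes_\Lambda P$ to $(\Lambda/I)_n\otimes_{\Lambda/I}P_I$.

\begin{defn}
In $\KTh_1(\Lambda[[T]])$ put
\begin{align*}
L(\cF,T)&=\prod_{x\in X_0}\bigl[\,1-\Frob T\mid\Lambda[[T]]\otimes_\Lambda\cF_x\,\bigr]^{-1},\\
\mathcal{L}(\cF,T)&=\bigl[\,1-\Frob T\mid\Lambda[[T]]\otimes_\Lambda\RGc(\algc{X},\cF)\,\bigr]^{-1}.
\end{align*}
\end{defn}

The Euler product is understood as the limit of its finite partial products. We need not check its convergence separately, since it will come out of the proof.

\section{Proof of the Trace Formula}\label{sec:proof}

In this notation, Theorem~\ref{thm:intro} takes the following form.

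\begin{thm}\label{thm:main}
Let $X$ be any separated $\FF$-scheme of finite type, $\Lambda$ an adic ring with $p\in\Lambda^\times$, and $\cF$ a perfect complex of adic sheaves of $\Lambda$-modules on $X$. Then the product $L(\cF,T)$ converges, and $L(\cF,T)=\mathcal{L}(\cF,T)$.
\end{thm}

Fix $n\geq1$ and a finite set $S\subset X_0$ that contains the finitely many closed points of degree at most $n$. For a finite ring $R$ of order prime to $p$ and a perfect complex $\cF$ of sheaves of $R$-modules on $X$, put
$$
\delta(\cF)=\chi_n\bigl(\RGc(\algc{X},\cF),\Frob\bigr)\cdot\prod_{x\in S}\chi_n(\cF_x,\Frob)^{-1}\in W_n(R).
$$
We show in two steps that $\delta(\cF)=1$.

\begin{lem}\label{lem:lisse}
Let $j\colon Z\to X$ be the inclusion of a connected locally closed subscheme, and let $\sheaf{G}$ be a flat, locally constant, constructible sheaf of $R$-modules on $Z$. Then $\delta(j_!\sheaf{G})=1$.
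\end{lem}
\begin{proof}
The sheaf $\sheaf{G}$ corresponds to a finitely generated projective $R$-module $M$ on which $\pi_1(Z)$ acts through a finite quotient $G$. Let $m$ be the order of $R$, and put
$$
\Omega=\Int[1/p][G],\qquad A=\Omega/n!\,m\Omega.
$$
The ring $A$ is finite of order prime to $p$. The group $\Omega^\natural$ is the free $\Int[1/p]$-module on the conjugacy classes of $G$, so it is torsion-free.

The rule $\mu\cdot g=g^{-1}\mu$ makes $M$ an $R$-$A$-bimodule. Let $g\in G$ act on the left $A$-module $A$ by $a\mapsto ag^{-1}$. This defines a locally constant sheaf of $A$-modules on $Z$. Its extension by zero to $X$ is a flat constructible sheaf $\sheaf{U}$. The isomorphism $M\otimes_AA\to M$, $\mu\otimes a\mapsto\mu\cdot a$, is $G$-equivariant, so $M\otimes_A\sheaf{U}\cong j_!\sheaf{G}$. Tensor products commute with stalks, and so \eqref{eq:change} and \eqref{eq:projection} give
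$$
\delta(j_!\sheaf{G})=M_*\delta(\sheaf{U}).
$$

Let $1\leq k\leq n$. The map $\Frob^k$ permutes the summands $\sheaf{U}_\xi$ of $\bigoplus_{x\in S}\sheaf{U}_x$, and only the summands that it preserves contribute to its trace. These are indexed by the points of $X(\FF_{q^k})$, all of which lie above $S$. By Lemma~\ref{lem:traces}, the coefficient of $T^k$ in $\lambda(\delta(\sheaf{U}))$ is therefore
$$
\Tr\bigl(\Frob^k\mid\RGc(\algc{X},\sheaf{U})\bigr)-\sum_{\xi\in X(\FF_{q^k})}\Tr(\Frob^k\mid\sheaf{U}_\xi),
$$
which vanishes by Theorem~\ref{thm:Lefschetz}. By Proposition~\ref{prop:congruence}, the image of $\delta(\sheaf{U})$ in $\KTh_1((\Omega/m\Omega)_n)$ is $1$. Since $mM=0$, the homomorphism $M_*$ factors through this group. Hence $M_*\delta(\sheaf{U})=1$.
\end{proof}

\begin{lem}\label{lem:finite}
For every perfect complex $\cF$ of sheaves of $R$-modules on $X$ we have $\delta(\cF)=1$.
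\end{lem}
\begin{proof}
By Lemma~\ref{lem:model} and (K2), $\delta$ is invariant under quasi-isomorphisms, inverted by a shift, and multiplicative in short exact sequences. Replace $\cF$ by a bounded complex of flat constructible sheaves and filter it by its stupid truncations. This reduces us to a single flat constructible sheaf $\sheaf{F}$.

By noetherian induction there are open subschemes $\emptyset=U_0\subset\dots\subset U_r=X$ such that each $Z_i=U_i\setminus U_{i-1}$ is connected and $\sheaf{F}|_{Z_i}$ is locally constant. The extensions by zero of the sheaves $\sheaf{F}|_{U_i}$ form a filtration of $\sheaf{F}$ by flat constructible subsheaves. Its graded pieces are the extensions by zero of the sheaves $\sheaf{F}|_{Z_i}$, and Lemma~\ref{lem:lisse} applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be an open two-sided ideal of $\Lambda$ and let $n\geq1$. Since $p\in\Lambda^\times$, the finite ring $\Lambda/I$ has order prime to $p$. Apply Lemma~\ref{lem:finite} to $\cF_I$. It says that $\mathcal{L}(\cF,T)$ and the partial Euler product over $S$ have the same image in $\KTh_1((\Lambda/I)_n)$, for every finite set $S$ containing the closed points of degree at most $n$. By \eqref{eq:limit}, the partial products converge to $\mathcal{L}(\cF,T)$.
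\end{proof}

\begin{rem}\label{rem:commutative}
At the cost of a factor $|G|$ in the modulus, one needs Theorem~\ref{thm:Lefschetz} only for commutative rings. In the proof of Lemma~\ref{lem:lisse}, take instead $A=\Omega/N\Omega$ with $N=|G|\,n!\,m$. For $g\in G$ let $C=\langle g\rangle$, and let $A'\subset A$ be the commutative subring spanned by $C$. Then $A$ is free over $A'$, so $\sheaf{U}$ is flat over $A'$. Traces over $A'$ are obtained from traces over $A$ by the map $A^\natural\to A'$ that sends $h\in G$ to the trace of right multiplication by $h$ on $A$, that is, to
$$
\sum_{\substack{t\in C\backslash G\\ tht^{-1}\in C}}tht^{-1}.
$$
If $h$ is conjugate to $g$, the coefficient of $g$ in this sum is the index of $C$ in the centraliser of $g$, a divisor of $|G|$. Otherwise it is $0$. Hence the Lefschetz formula over the rings $A'$, for all $g$, gives $|G|\cdot\lambda(\delta(\sheaf{U}))=0$. As $\Omega^\natural$ is torsion-free, $\lambda(\delta(\sheaf{U}))$ vanishes modulo $n!\,m$. Proposition~\ref{prop:congruence} now applies to the reduction of $\delta(\sheaf{U})$ modulo $n!\,m$, and the proof ends as before.
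\end{rem}

\begin{thebibliography}{DKNP22}

\bibitem[AGV73]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA~4), Tome~3}, Lecture Notes in Math., vol.~305, Springer, 1973.

\bibitem[Del77]{SGA4h}
P.~Deligne, \emph{Cohomologie \'etale (SGA~$4\frac12$)}, Lecture Notes in Math., vol.~569, Springer, 1977.

\bibitem[DKNP22]{DKNP22}
E.~Dotto, A.~Krause, T.~Nikolaus, and I.~Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, Compos. Math. \textbf{158} (2022), 366--408; arXiv:2002.01538.

\bibitem[FK06]{FK06}
T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proc. St.~Petersburg Math. Soc., vol.~XII, Amer. Math. Soc. Transl. Ser.~2, vol.~219, 2006, pp.~1--85.

\bibitem[Hes97]{Hes97}
L.~Hesselholt, \emph{Witt vectors of non-commutative rings and topological cyclic homology}, Acta Math. \textbf{178} (1997), 109--141; correction, Acta Math. \textbf{195} (2005), 55--60.

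\bibitem[MT07]{MT07}
F.~Muro and A.~Tonks, \emph{The $1$-type of a Waldhausen $K$-theory spectrum}, Adv. Math. \textbf{216} (2007), 178--211.

\bibitem[Oli88]{Oli88}
R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser., vol.~132, Cambridge University Press, 1988.

\bibitem[TT90]{TT90}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, vol.~III, Progr. Math., vol.~88, Birkh\"auser, 1990, pp.~247--435.

\bibitem[Wit09]{Wit09}
M.~Witte, \emph{Noncommutative $L$-functions for varieties over finite fields}, arXiv:0908.2928, 2009.

\bibitem[Wit16]{Wit16}
M.~Witte, \emph{Unit $L$-functions for \'etale sheaves of modules over noncommutative rings}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 89--113; numbering as in arXiv:1309.2493.

\end{thebibliography}

\end{document}
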